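\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.28in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand\an{\mathrm{an}}
\newcommand\OO{\mathcal{O}}
\newcommand\mfX{\mathfrak{X}}
\newcommand\mfm{\mathfrak{m}}
\newcommand\Gm{\mathbb{G}_m^{\an}}
\newcommand\BB{\mathbb{B}}
\newcommand\PP{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Analytic tori in spaces with good reduction]{Analytic tori in rigid spaces with good reduction, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

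\begin{document}

\begin{abstract}
We show that a smooth proper rigid analytic space is not hyperbolic if it has a smooth reduction which is swept out by degenerating abelian varieties. The abelian varieties themselves need not lift. It follows that, in residue characteristic zero, no K3 space with good reduction is hyperbolic, whether or not it is algebraic. We deduce that the Green--Griffiths--Lang conjecture of Javanpeykar and Vezzani does not extend to rigid spaces with good projective reduction, in any residue characteristic. Finally, in residue characteristic zero, we prove an analogue of Kobayashi's conjecture: a hyperbolic rigid surface with good reduction is either abeloid, or projective with ample canonical bundle.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
The hyperbolicity of a space over a non-archimedean field can often be read off from its reduction. In this paper we show that a failure of hyperbolicity can also pass from the reduction to the space, even when the subvarieties responsible for it disappear.

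\subsection{The non-archimedean Green--Griffiths--Lang conjecture}
Let $K$ be a complete algebraically closed non-archimedean field of characteristic zero, with residue field $k$. Following Javanpeykar and Vezzani \cite{JV}, we call a rigid space $X$ over $K$ \emph{$K$-analytically Brody hyperbolic} if it receives no non-constant analytic map from a connected algebraic group. Building on work of Cherry \cite{Cherry,CherryKoba}, they made the following conjecture.

\begin{conjecture}[Javanpeykar--Vezzani]\label{conj}
A proper $K$-scheme which receives no non-constant map from an abelian variety is $K$-analytically Brody hyperbolic.
\end{conjecture}

The issue is to exclude \emph{analytic tori}, that is, non-constant maps $\Gm\to X$. For subvarieties of abelian varieties this is due to Cherry \cite{Cherry}, and Morrow treats further cases in \cite{Morrow1,Morrow2}.

The conjecture makes sense for any proper rigid space, but a non-algebraic quotient of $(\Gm)^2$ by a lattice gives an easy counterexample. This space is itself a group, and it has bad reduction. We rule out both features. Recall that an \emph{abeloid variety} is a smooth proper connected rigid group. We call a proper rigid space \emph{groupless} if every map to it from an abeloid variety is constant. We say that it has \emph{good reduction} if it is the generic fiber of a smooth proper formal $\OO_K$-scheme. Projectivity of the special fiber has been proposed as a substitute for the K\"ahler condition \cite{HL}.

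Our results concern spaces with good reduction. We neither prove nor disprove Conjecture \ref{conj} for algebraic varieties.

\subsection{Inheriting analytic tori from the special fiber}
By \cite[Theorem~1.3]{JV}, a proper $\OO_K$-scheme with groupless special fiber has hyperbolic generic fiber. Our main result is a partial converse.

\begin{definition}\label{def:swept}
A smooth proper variety $Y$ over $k$ is \emph{swept out by degenerating abelian varieties} if there exist
\begin{enumerate}
\item an abelian scheme $\mathcal A\to B$ over a smooth $k$-variety,
\item an \'etale $k$-morphism $\mathcal A\to Y$, and
\item a point $b\in B(k(\!(q)\!))$ such that $\mathcal A_b$ has semistable reduction of positive toric rank.
\end{enumerate}
\end{definition}

\begin{theorem}[Analytic tori generize]\label{thm:main}
Let $\mfX$ be a smooth proper formal $\OO_K$-scheme of relative dimension $n$, with generic fiber $X$. Suppose that its special fiber is swept out by degenerating abelian varieties. Then there is a morphism
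\[
\Phi\colon \Gm\times\BB^n\longrightarrow X
\]
such that $\Phi(z,\cdot)$ is \'etale for all $z\in K^\times$, and $\Phi(\cdot,u)$ is non-constant for all $u\in\BB^n(K)$. In particular, analytic tori cover a non-empty open subset of $X(K)$.
\end{theorem}

Here $\BB^n$ is the closed unit polydisc. The theorem applies to every deformation of the special fiber, in every residue characteristic.

An abelian variety $A$ may fail to deform with the ambient space because $H^1(A,\OO_A)\neq0$. We deform instead a one-parameter subgroup of $A^{\an}$, which exists by uniformization. The obstruction then comes down to the equation $a_{i+1}-a_i=b_i$, with $i\in\mathbb Z$. By the ultrametric inequality, this has a bounded solution whenever $(b_i)$ is bounded. We conclude with a Newton iteration of the kind used by Elkik \cite{Elkik}.

The closest complex precedents are Arnold's theorem on neighborhoods of elliptic curves \cite{Arnold} and the K3 surfaces of Koike and Uehara \cite{KU}, which contain open sets foliated by parabolic curves. Both require Diophantine conditions, which do not arise here.

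\subsection{K3 spaces}
A \emph{K3 space with good reduction} is the generic fiber of a smooth proper formal $\OO_K$-scheme whose special fiber is a K3 surface. Most such spaces are not algebraic. Over $\mathbb C$, no K3 surface is hyperbolic; see Verbitsky's theorem \cite{Verbitsky} for hyperk\"ahler manifolds in general. The complex proofs combine a density statement for periods with Brody's theorem that hyperbolicity is open. Theorem \ref{thm:main} replaces both ingredients.

\begin{theorem}[K3 spaces are not hyperbolic]\label{thm:k3}
Suppose that $k$ has characteristic zero, and let $X$ be a K3 space with good reduction. Then analytic tori cover a non-empty open subset of $X(K)$.
\end{theorem}

These tori need not come from any subvariety.

\begin{theorem}[Green--Griffiths--Lang fails for rigid spaces]\label{thm:counter}
In every residue characteristic, there is a K3 space $X$ over $K$, reducing to a smooth quartic surface, such that
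\begin{enumerate}
\item $X$ contains no closed analytic curve,
\item $X$ is groupless, and
\item analytic tori cover a non-empty open subset of $X(K)$.
\end{enumerate}
\end{theorem}

Thus a proof of Conjecture \ref{conj} must use that the generic fiber is algebraic, even when the special fiber is smooth and projective.

\subsection{An algebraicity theorem}
Kobayashi asked whether a compact hyperbolic complex manifold is projective with ample canonical bundle. Wong proved this for K\"ahler surfaces \cite{Wong}. Proofs in all dimensions were recently announced by OpenAI in the K\"ahler case \cite{OpenAI}, and by Qin and Tian in general \cite{QT}. Theorem \ref{thm:k3} supplies the missing case in the following analogue.

\begin{theorem}[Kobayashi's conjecture for surfaces]\label{thm:kob}
Suppose that $k$ has characteristic zero. Let $X$ be a connected rigid surface with good reduction which is $K$-analytically Brody hyperbolic. Then either $X$ is abeloid, or $X$ is the analytification of a projective surface with ample canonical bundle.
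\end{theorem}

\section{Lifting analytic tori}

\begin{assumption}
The absolute value of $K$ is non-trivial, and $\mfm$ is the maximal ideal of $\OO_K$. We put $\Lambda=k$ if $k$ has characteristic zero, and $\Lambda=W(k)$ otherwise. We fix a local homomorphism $\Lambda\to\OO_K$ inducing the identity on $k$. We let $\mfX$ be a smooth proper formal $\OO_K$-scheme, with generic fiber $X$ and connected special fiber $X_k$.
\end{assumption}

We refer to \cite{BL1} for formal models. For $0\neq\pi\in\mfm$, the ring $\OO_K/\pi$ is a filtered union of Artin local $\Lambda$-algebras with residue field $k$.

\begin{lemma}\label{lem:constant}
There is a non-zero $\varpi\in\mfm$ such that $\Lambda\to\OO_K/\varpi$ factors through $k$ and $\mfX\otimes\OO_K/\varpi\cong X_k\otimes_k\OO_K/\varpi$.
\end{lemma}
\begin{proof}
The first condition holds when $|\varpi|$ is close to $1$. The two schemes are finitely presented and become isomorphic over $k=\varinjlim_\varpi\OO_K/\varpi$. They are therefore isomorphic at some stage of the limit.
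\end{proof}

\subsection{Models of the multiplicative group}
For $i\in\mathbb Z$, put
\[
U_i=\Spec\Lambda[x_i,y_i],\qquad x_i=q^{-i}z,\quad y_i=q^{i+1}z^{-1},
\]
so that $x_iy_i=q$. These charts glue to a separated toric scheme $P$ over $\Lambda[q]$. We have $U_i\cap U_{i+1}=\Spec\Lambda[q,y_i^{\pm1}]$, and $q$ is invertible on $U_i\cap U_j$ when $|i-j|\geq2$. The fiber $q=0$ is an infinite chain of projective lines.

\begin{definition}
A \emph{model} is a morphism $C\to P$ which, over each $U_i$, is a finite composition of blow-ups along $\Lambda$-points contained in the locus $q=0$.
\end{definition}

For a $\Lambda[q]$-algebra $R$ we write $C_R$ for the base change. We put $F=k(\!(q)\!)$.

\begin{lemma}\label{lem:models}
Let $C$ be a model.
\begin{enumerate}
\item The scheme $C$ is flat over $\Lambda[q]$.
\item If $q$ is nilpotent in $R$, then $H^1(C_R,\OO)=0$.
\item Send $q$ to a non-zero $\pi\in\mfm$. Then the $\pi$-adic completion of $C_{\OO_K}$ has generic fiber $\Gm$.
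\end{enumerate}
\end{lemma}
\begin{proof}
The scheme $C$ is smooth over $\Lambda$. Its fibers over $\Lambda$ are integral and dominate the $q$-line. The fiberwise criterion for flatness gives (1).

The map $\rho\colon C\to P$ satisfies $R\rho_*\OO_C=\OO_P$. This persists after base change, because $C$ and $P$ are flat over $\Lambda[q]$. For (2) we may thus assume that $C=P$. Only consecutive charts of $P_R$ meet, so we must show that
\[
\prod_i\OO(U_{i,R})\longrightarrow\prod_i R[y_i^{\pm1}],\qquad (g_i)\longmapsto(g_{i+1}-g_i)
\]
is surjective. Since $q$ is nilpotent, we may assume that $q=0$ in $R$. Then $x_i$ and $y_{i+1}$ vanish on $U_i\cap U_{i+1}$, and $x_{i+1}=y_i^{-1}$ there. Hence the positive powers of $y_i$ in the $i$-th factor can be prescribed using $g_i$, and the negative powers using $g_{i+1}$, without affecting the other factors. On constant terms the map is $(a_i)\mapsto(a_{i+1}-a_i)$, which is surjective on $R^{\mathbb Z}$.

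Finally, the completion of $U_{i,\OO_K}$ has generic fiber $\{|\pi|^{i+1}\leq|z|\leq|\pi|^i\}$. As $\rho$ is proper and is an isomorphism where $q\neq0$, we obtain (3).
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\mathcal Y$ be a proper flat $k[\![q]\!]$-scheme, and let $\gamma\colon\mathbb G_{m,F}^{\an}\to\mathcal Y_F^{\an}$ be a morphism. There is a model $C$ such that $\gamma$ extends to a morphism from the $q$-adic completion of $C_{k[q]}$ to that of $\mathcal Y$.
\end{lemma}
\begin{proof}
By Raynaud's theorem \cite{BL1}, over $U_{i,k[q]}=\mathbb A^2_k$ the map $\gamma$ extends after blowing up an ideal $J_i$ containing a power of $q$. This ideal is invertible away from finitely many closed points. Extensions of $\gamma$ are unique, so the set $\Sigma$ of points at which $\gamma$ does not extend is well defined and is finite in each chart. For each $x\in\Sigma$, choose a chart $U_i$ containing $x$. Then blow up finitely many closed points over $x$ to make $J_i$ invertible there. The map $\gamma$ extends to the completion of the resulting surface.

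It remains to lift these blow-ups to $\Lambda$. The locus $q=0$ in $P$ is a divisor with simple normal crossings relative to $\Lambda$. Each of its $k$-points lifts to a $\Lambda$-point lying on the same components. After blowing up this lift, the support of $q=0$ still has relative simple normal crossings. We may therefore lift the centers one at a time.
\end{proof}

\subsection{Tori in degenerating abelian varieties}
The following proposition provides approximate solutions. The essential point is that $c$ does not depend on $N$.

\begin{proposition}\label{prop:frame}
Suppose that $X_k$ has dimension $n$ and is swept out by degenerating abelian varieties. Then there are a model $C$ and an integer $c\geq1$ with the following property. For every $N\geq1$ there is a $k$-morphism $f_0\colon C_{k[q]/q^N}\to X_k$, non-constant on closed points, together with maps
\[
s\colon\OO^n\to f_0^*T_{X_k},\qquad s'\colon f_0^*T_{X_k}\to\OO^n
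\]
such that $ss'=q^c$.
\end{proposition}
\begin{proof}
Let $A=\mathcal A_b$ be as in Definition \ref{def:swept}, and let $e\colon A\to X_k$ be the induced map. Since $\mathcal A\to X_k$ is \'etale, the map $A\to X_k\otimes_kF$ is finite and $e^*T_{X_k}$ is the pull-back of $T_{\mathcal A/k}$. Thus there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\OO_A^{r}\to e^*T_{X_k}\to\OO_A^{n-r}\to0,\qquad r=\dim A.
\end{equation}
Taking the closure of a graph, we find a proper flat model $\mathcal Y$ of $A$ over $k[\![q]\!]$ to which $e$ extends. Let $\mathcal V$ be the pull-back of $T_{X_k}$ to $\mathcal Y$.

We have $H^1(A,\OO)=H^1(\mathcal Y,\OO)[1/q]$. Multiplying the class of \eqref{eq:ext} by a power of $q$ does not change the middle term. Hence there is a bundle $\mathcal U$ on $\mathcal Y$, an extension of $\OO^{n-r}$ by $\OO^r$, whose restriction to $A$ is isomorphic to that of $\mathcal V$. Clearing denominators in this isomorphism and in its inverse, we obtain $s\colon\mathcal U\to\mathcal V$ and $s'\colon\mathcal V\to\mathcal U$ with $ss'=q^c$ for some $c\geq1$.

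Since $A$ has positive toric rank, uniformization \cite{BL2} gives a non-constant homomorphism $\gamma\colon\mathbb G_{m,F}^{\an}\to A^{\an}$. Extend it to a model $C$ by Lemma \ref{lem:extend}, and let $f_0$ be the reduction of $e\circ\gamma$ modulo $q^N$. The pull-back of $\mathcal U$ to $C_{k[q]/q^N}$ is trivial by Lemma \ref{lem:models}(2). This gives the required maps $s$ and $s'$.

If $f_0$ were constant on closed points, then $\mathbb G_{m,F}^{\an}\to(X_k\otimes_kF)^{\an}$ would factor through an affinoid. It would then be constant, as bounded analytic functions on $\mathbb G_{m,F}^{\an}$ are constant. This is impossible, since $\gamma$ is non-constant and $A\to X_k\otimes_kF$ is finite.
\end{proof}

\subsection{Correcting approximate morphisms}
Fix a non-zero $\pi\in\mfm$. For a formal $\OO_K$-scheme $\mathfrak Z$, let $Z_m$ be its reduction modulo $\pi^m$. We do not assume that $\mathfrak Z$ is quasi-compact.

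\begin{lemma}\label{lem:hensel}
Let $\mathfrak Z$ be flat over $\OO_K$, and let $c\geq1$ and $N\geq3c+1$ be integers. Let $f\colon Z_N\to\mfX$ be an $\OO_K$-morphism such that $\pi^c$ annihilates $H^1(Z_{c+1},f^*T_{\mfX})$. Then there is an $\OO_K$-morphism $\mathfrak Z\to\mfX$ which agrees with $f$ on $Z_{N-c}$.
\end{lemma}
\begin{proof}
For $j\leq2c+1$, let $V_j$ be the restriction of $f^*T_{\mfX}$ to $Z_j$. Suppose that $m\geq N$ and that $f_m\colon Z_m\to\mfX$ agrees with $f$ on $Z_{N-c}$. We construct $f_{m+1}\colon Z_{m+1}\to\mfX$ agreeing with $f_m$ on $Z_{m-c}$. Starting from $f_N=f$, these maps then converge to the desired morphism.

Let $g$ be the restriction of $f_m$ to $Z_{m-c}$. Note that $2c+1\leq N-c\leq m-c$. Hence, for $j\leq2c+1$, the ideal of $Z_{m-c}$ in $Z_{m-c+j}$ has square zero, and by flatness it is isomorphic to $\OO_{Z_j}$. As $\mfX$ is smooth, the local lifts of $g$ to $Z_{m-c+j}$ form a torsor under $V_j$. Let $o_j\in H^1(V_j)$ be its class. These classes are compatible under reduction, and $o_c=0$ because $f_m$ lifts $g$.

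The exact sequence
\[
0\to V_{c+1}\xrightarrow{\ \pi^c\ }V_{2c+1}\to V_c\to0
\]
shows that $o_{2c+1}$ is the image of a class $o'\in H^1(V_{c+1})$. The composition $V_{c+1}\to V_{2c+1}\to V_{c+1}$ is multiplication by $\pi^c$. Therefore $o_{c+1}=\pi^co'=0$, and $g$ lifts to $Z_{m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C$ and $c$ from Proposition \ref{prop:frame}, and $\varpi$ from Lemma \ref{lem:constant}. Put $a=2c+1$ and $N=2a$, and choose $\pi\in\mfm$ with $\pi^N=\varpi$. Send $q$ to $\pi$, and let $\mathfrak Z$ be the $\pi$-adic completion of $C_{\OO_K[u_1,\ldots,u_n]}$. By Lemma \ref{lem:models}, it is flat over $\OO_K$ with generic fiber $\Gm\times\BB^n$.

The ring $\OO_K/\pi^N$ is a $k[q]/q^N$-algebra over which $\mfX$ is constant. By base change, Proposition \ref{prop:frame} gives a morphism $f_0\colon Z_N\to\mfX$ and maps $s,s'$ with $ss'=\pi^c$, all independent of $u=(u_1,\ldots,u_n)$. The lifts of $f_0|_{Z_a}$ to $Z_{2a}$ form a torsor under $f_0^*T_{\mfX}|_{Z_a}$. We may thus define
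\[
f=f_0+\pi^a s(u)\colon Z_N\to\mfX .
\]
On $Z_{c+1}$ we have $f=f_0$, so multiplication by $\pi^c$ on $f^*T_{\mfX}$ factors through $\OO^n$ there. By Lemma \ref{lem:models}(2), it induces zero on $H^1$. Lemma \ref{lem:hensel} now gives a morphism $\Phi\colon\mathfrak Z\to\mfX$ which agrees with $f$ modulo $\pi^{N-c}=\pi^{a+c+1}$.

In local \'etale coordinates on $\mfX$, the Jacobian matrix of $\Phi$ with respect to $u$ is $\pi^a\sigma$, where $\sigma\equiv s$ modulo $\pi^{c+1}$. If $\sigma'$ is a local lift of $s'$, then $\sigma\sigma'$ is congruent to $\pi^c$ modulo $\pi^{c+1}$. It is therefore $\pi^c$ times an invertible matrix. Hence $\sigma$ is invertible on the generic fiber, and every $\Phi(z,\cdot)$ is \'etale.

For $u\in\OO_K^n$, the reduction of $\Phi(\cdot,u)$ modulo $\mfm$ is $f_0$, which is non-constant on closed points. These points lift to $K$-points by flatness. Thus $\Phi(\cdot,u)$ is non-constant.
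\end{proof}

\section{K3 spaces without curves}

\subsection{Sweeping out K3 surfaces}
We use the genus one case of \cite[Theorem~A]{CG}.

\begin{theorem}[Chen--Gounelas]\label{thm:cg}
Let $S$ be a projective K3 surface over an algebraically closed field of characteristic zero. There exist a smooth proper family $\mathcal E\to B$ of genus one curves over a curve, with non-constant $j$-invariant, and a dominant morphism $\mathcal E\to S$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:k3}]
Apply Theorem \ref{thm:cg} to $S=X_k$. After a base change, we may assume that $B$ is smooth and that $\mathcal E\to B$ has a section. The ramification divisor of $\mathcal E\to S$ is a canonical divisor of $\mathcal E$. It has degree zero on the fibers, and so it is vertical. After shrinking $B$, the map $\mathcal E\to S$ is \'etale.

The $j$-invariant has a pole on the compactification of $B$. A finite extension of the local field at this pole gives a point $b\in B(k(\!(q)\!))$ of multiplicative reduction. Theorem \ref{thm:main} applies.
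\end{proof}

\begin{example}\label{ex:quartic}
Let $k$ have any characteristic. Put $\ell=x+y+z$, let $G$ be a general cubic form, and let $S\subset\PP^3_k$ be the quartic
\[
xyz\,\ell+wG=0 .
\]
It is smooth where $w\neq0$ by Bertini's theorem, since the linear system is very ample there. A singular point with $w=0$ would be one of the six singular points of the plane curve $xyz\,\ell=0$, and $G$ would vanish at it. Hence $S$ is smooth.

The formula $[w:\ell]=[-xyz:G]$ defines a morphism $S\to\PP^1$ whose fibers are plane cubics. One fiber is the triangle $w=xyz=0$. As $S$ is smooth and this fiber is nodal, the general fiber is smooth and the $j$-invariant has a pole. After an \'etale base change, the smooth part of the fibration has a section. Thus $S$ is swept out by degenerating abelian varieties.
\end{example}

\subsection{Specializing curves}
If $\mathcal F$ is a coherent sheaf on $\mfX$ which is flat over $\OO_K$, then $R\Gamma(\mfX,\mathcal F)$ is a perfect complex whose formation commutes with base change. Hence $\mathcal F$ has the same Euler characteristic on $X$ and on $X_k$.

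\begin{lemma}\label{lem:curves}
Suppose that $S=X_k$ is a surface, and let $\Gamma\subset X$ be an integral closed analytic curve. There is a non-zero effective divisor $D$ on $S$ such that
\begin{enumerate}
\item $\OO_S(D)$ lifts to $\mfX\otimes\OO_K/\pi$ for every non-zero $\pi\in\mfm$, and
\item $\deg(\omega_X|_\Gamma)=K_S\cdot D$ and $\chi(\OO_\Gamma)\geq-\frac12D\cdot(D+K_S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The schematic closure of $\Gamma$ in $\mfX$ is flat and topologically of finite presentation over $\OO_K$. Its special fiber $\Gamma_k$ has dimension one. Let $D$ be the divisorial part of $\Gamma_k$, so that $\OO_{\Gamma_k}\to\OO_D$ is surjective with kernel of finite length.

Since $\mfX$ is smooth, the structure sheaf of the closure is a perfect complex on $\mfX\otimes\OO_K/\pi$. Its determinant lifts $\OO_S(D)$, which proves (1). For (2), compare the Euler characteristics of $\OO$ and $\omega_{\mfX}$ on the two fibers of the closure, and use adjunction on $S$.
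\end{proof}

\begin{lemma}\label{lem:groupless}
A K3 space $X$ with good reduction which contains no closed analytic curve is groupless.
\end{lemma}
\begin{proof}
Let $g\colon A\to X$ be a non-constant map from an abeloid variety. Its image is a closed analytic subset by Kiehl's theorem \cite{Kiehl}, so $g$ is surjective. As $H^1(X_k,\OO)=0$, the bundle $\omega_X$ is trivial. Let $\eta$ be a generator.

Since $K$ has characteristic zero, $g^*\eta$ is non-zero. It is a section of a trivial bundle on a proper connected space, so it vanishes nowhere. Hence $T_A\to g^*T_X$ is surjective. Thus $g^*T_X$ is globally generated with trivial determinant, and it is therefore trivial.

Put $\mathcal F=g_*\OO_A$, a coherent sheaf supported on all of $X$. The projection formula gives $T_X\otimes\mathcal F\cong\mathcal F^{\oplus2}$. Choose a flat coherent model of $\mathcal F$ on $\mfX$. Its reduction $\mathcal F_k$ has rank $\rho>0$. By Riemann--Roch on $X_k$,
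\[
0=\chi(T_{X_k}\otimes\mathcal F_k)-2\chi(\mathcal F_k)=-\rho\,c_2(X_k)=-24\rho ,
\]
a contradiction.
\end{proof}

\subsection{Very general deformations}
We recall the deformation theory of K3 surfaces from \cite{Deligne} and \cite[Chapters~6 and~9]{Huy}.

\begin{theorem}[Deligne]\label{thm:deligne}
A K3 surface $S$ over $k$ has a universal formal deformation over $\Lambda[\![t_1,\ldots,t_{20}]\!]$. For every non-trivial line bundle $L$ on $S$, the locus to which $L$ extends is cut out by a non-zero power series $h_L$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $S$ be the quartic of Example \ref{ex:quartic}. Each $h_L$ defines a non-zero analytic function on the open unit polydisc, so its zero set in the complete metric space $\mfm^{20}$ is closed and nowhere dense. The group $\mathrm{Pic}(S)$ is countable. By Baire's theorem, there is a point $t\in\mfm^{20}$ with $h_L(t)\neq0$ for all non-trivial $L$. Let $\mfX$ be the corresponding formal $\O_K$-scheme.

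Suppose that $X$ contains a curve. By Lemma \ref{lem:curves}, some non-trivial $L$ lifts modulo every non-zero $\pi\in\mfm$. Each such lift is defined over an Artin subring of $\OO_K/\pi$ containing the $t_i$. Hence $h_L(t)\equiv0$ modulo every $\pi$, contrary to the choice of $t$. This proves (1). Statement (2) follows from Lemma \ref{lem:groupless}, and (3) from Theorem \ref{thm:main}.
\end{proof}

\section{Algebraicity of hyperbolic surfaces}
In this section $k$ has characteristic zero, and $X$ is a $K$-analytically Brody hyperbolic surface with good reduction. The special fiber $S=X_k$ is a smooth proper surface, hence projective. We go through the Enriques classification of $S$.

\begin{lemma}\label{lem:nef}
The divisor $K_S$ is nef. If it is not numerically trivial, then $\omega_X$ has positive degree on every integral closed curve in $X$.
\end{lemma}
\begin{proof}
If $K_S$ is not nef, then $S$ contains a smooth rational curve $R$ with $R^2\geq-1$, so that $H^1(R,T_S|_R)=0$. The inclusion of $R$ lifts modulo $\varpi$ by Lemma \ref{lem:constant}, and the obstructions to lifting it modulo higher powers of $\varpi$ vanish. We obtain a non-constant map $\PP^{1,\an}\to X$, a contradiction.

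Now let $K_S\not\equiv0$, and let $\Gamma$ and $D$ be as in Lemma \ref{lem:curves}. Suppose that $K_S\cdot D=0$. Then $D^2\leq0$ by the Hodge index theorem, so that $\chi(\OO_\Gamma)\geq0$. Thus $\Gamma$ is a proper, hence projective, curve of arithmetic genus at most one. It is dominated by an elliptic curve, which contradicts hyperbolicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kob}]
Suppose first that $K_S^2>0$. For large $m$, the bundle $\omega_S^m$ is globally generated and non-trivial, and $H^1(S,\omega_S^m)=0$. Its sections therefore lift to $\mfX$, and they define a non-constant morphism from $X$ to a projective space. By Lemma \ref{lem:nef}, this morphism contracts no curve. Being proper, it is finite. By rigid GAGA, the surface $X$ is projective and $\omega_X$ is ample.

From now on $K_S^2=0$. Suppose that $p_g(S)=0$. Then $H^2(S,\OO_S)=0$, so an ample line bundle lifts to $\mfX$. By Grothendieck's existence theorem over $\OO_K$ \cite{FK}, the surface $X$ is projective. Its canonical class has square zero and is nef by Lemma \ref{lem:curves}, and $p_g(X)=0$ by semicontinuity. Hence $X$ is an Enriques, bielliptic or properly elliptic surface. In each case it contains an elliptic curve, a contradiction.

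Suppose next that $p_g(S)>0$ and $K_S\not\equiv0$. In characteristic zero, the Hodge cohomology of a smooth proper morphism is locally free and commutes with base change \cite[Th\'eor\`eme~5.5]{Deligne68}. Thus a non-zero $2$-form on $S$ lifts to $\mfX$. The zero scheme of the lift is non-empty and flat over $\OO_K$. Its generic fiber is a non-zero effective divisor on $X$, on which $\omega_X$ has degree $K_S^2=0$. This contradicts Lemma \ref{lem:nef}.

In the remaining case $S$ is a K3 surface or an abelian surface. The first possibility is excluded by Theorem \ref{thm:k3}. In the second, choose a section of $\mfX$ lifting the origin. A smooth proper deformation of an abelian variety over an Artin local ring, endowed with a section, has a unique structure of abelian scheme with that origin \cite[Corollary~6.6 and Proposition~6.15]{GIT}. Hence $\mfX$ is a formal abelian scheme, and $X$ is abeloid.
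\end{proof}

\end{document}
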